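\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathscr U}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\title[Types of $U$-numbers under rational and algebraic maps]
{An elementary proof of Marques's theorem on $U$-numbers
under rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marques recently showed that a rational function of degree $d\geq1$, whose
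field of definition is a real number field of degree $e$, sends the
$U$-numbers of type $m$ in any open interval to $U$-numbers whose types
fill out the range from $\lceil m/(ed)\rceil$ to $em$. We give a short
elementary proof. It treats the function and its local inverse by the same
argument, and the only Diophantine results it quotes are the inequalities
of Liouville and Gelfond. The proof applies to every nonconstant real
function algebraic over $\Q(x)$.
\end{abstract}

\maketitle

\section{Introduction}

The Liouville numbers are the real irrationals that can be approximated by
rationals to every order. By a theorem of Maillet~\cite{Maillet}, they form
a set stable under all nonconstant elements of $\Q(x)$. In Mahler's
classification~\cite{Mahler} they are the first of a sequence of classes
$\U_1,\U_2,\ldots$, which we define following Koksma~\cite{Koksma}; see
also~\cite[Chap.~3]{Bugeaud}.

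The height $H$ of an integer polynomial is the largest modulus of its
coefficients, and the height of an algebraic number is that of its
primitive minimal polynomial. For real $\xi$, write $w_n^*(\xi)$ for the
supremum of those $w$ such that infinitely many real algebraic $\alpha$ of
degree $n$ satisfy $0<|\xi-\alpha|\leq H(\alpha)^{-w-1}$. A transcendental
$\xi$ is a \emph{$U$-number} if one of these exponents is infinite. The
first $n$ for which this happens is its \emph{type}, and $\U_m$ is the set
of real $U$-numbers of type $m$.

Consider a rational function $R=P/Q$ with real algebraic coefficients,
normalized so that $\gcd(P,Q)=1$ and $Q$ is monic. Its degree is
$\max\{\deg P,\deg Q\}$, and the coefficients of $P$ and $Q$ generate a
number field $K_R$. Our purpose is to give a simpler proof of the following
result~\cite[Theorem~1.1]{Marques}.

\begin{theorem}[Marques]\label{thm:rational}
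Suppose that $R\in\overline{\Q}(x)\cap\R(x)$ has degree $d\geq1$ and that
$[K_R:\Q]=e$. Then, for all $m\geq1$ and all nonempty open intervals
$J\subseteq\R$,
\[
  \{\type(R(\xi)):\xi\in J\cap\U_m\}
  =\{r\in\Z:\lceil m/(ed)\rceil\leq r\leq em\}.
\]
\end{theorem}

The problem becomes easier in a class of functions closed under local
inversion. By an \emph{algebraic map} on a nonempty open interval $J$ we
mean a nonconstant real-analytic function $f:J\to\R$ such that
$F(x,f(x))=0$ for some irreducible $F\in\Z[X,Y]$. Its \emph{bidegree} is the
pair of positive integers $(a,b)$ given by
\[
  a=\deg_XF=[\Q(x,f):\Q(f)],\qquad b=\deg_YF=[\Q(x,f):\Q(x)].
\]
We shall see that $R$ has bidegree $(ed,e)$. Theorem~\ref{thm:rational} is
therefore a case of a statement symmetric in the two variables.

\begin{theorem}\label{thm:algebraic}
If $f$ is an algebraic map of bidegree $(a,b)$ on $J$, then, for all
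$m\geq1$,
\[
  \{\type(f(\xi)):\xi\in J\cap\U_m\}
  =\{r\in\Z:m\leq ar\text{ and }r\leq bm\}.
\]
\end{theorem}

The description of the type-preserving maps
in~\cite[Corollary~1.2]{Marques} extends accordingly.

\begin{corollary}\label{cor:preservers}
An algebraic map $f$ on $J$ satisfies $f(J\cap\U_m)\subseteq\U_m$ exactly
when it is given by an element of $\Q(x)$, of degree one if $m\geq2$.
\end{corollary}

\begin{remark}
The curve $F=0$ need not be rational. For instance, any open arc of the
real curve $x^3+y^3=1$ meets $\U_m\times\U_r$ if and only if
$1/3\leq r/m\leq3$.
\end{remark}

Before~\cite{Marques}, Alnia{\c c}\i k~\cite{Alniacik} had found points with
all coordinates in $\U_m$ on curves parametrized by rational functions over
$\Q$, and Bilu and Marques~\cite{BM} had studied the values of algebraic
functions at a special class of Liouville numbers. The only earlier proof
of Theorem~\ref{thm:rational} known to us is the one in~\cite{Marques}. It
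obtains $\xi$ as a limit of algebraic numbers $\gamma$ for which
$(\deg\gamma,\deg R(\gamma))$ is alternately $(m,em)$ and $(edr,r)$, and we
keep this idea. There, the two kinds of points come from separate
constructions, which involve an auxiliary number field, a norm polynomial,
and Serre's count of the points in a thin set~\cite[\S3.4]{Serre}. The
types are then determined with the gap theorem of Bilu, Marques and
Moreira~\cite[Theorem~3.1]{BMM}.

Here one construction, applied to $f$ and to $f^{-1}$, gives both kinds of
points. It uses the numbers $c+t^{1/n}$ with $t$ rational, and the only
algebra it needs is the choice of a primitive element. Suitable values of
$t$ are found directly, among boundedly many consecutive fractions with a
common denominator, by the mean value theorem. Finally, we take for $\xi$ a
perturbation of Liouville's series $\sum2^{-k!}$, whose scales are fixed in
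advance. A single estimate then excludes the unwanted approximants to both
$\xi$ and $f(\xi)$. No form of Hilbert's irreducibility theorem or of the
gap theorem is assumed.

\section{Preliminaries}

\emph{Notation.} Intervals are open and nonempty. Constants implied by
$\ll$, $\gg$, $\asymp$ and $O$ may depend on the maps, intervals and degree
bounds under discussion. Let $A$ be a set of real algebraic numbers of
bounded degree; it has only finitely many elements below any given height.
We say that
\begin{itemize}
\item a real number $\xi$ is \emph{$A$-Liouville} if, for every $w>0$,
infinitely many $\alpha\in A$ satisfy $0<|\xi-\alpha|\leq H(\alpha)^{-w}$;
\item $A$ is \emph{polynomially dense} in an interval $I$ if there is $C>0$
such that, for all small $\varepsilon>0$, every subinterval of $I$ of length
$\varepsilon$ contains some $\alpha\in A$ with
$H(\alpha)\leq\varepsilon^{-C}$.
\end{itemize}
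The first property depends only on the part of $A$ near $\xi$. The second
is inherited by subintervals of $I$.

\subsection{Heights and algebraic maps}

We quote two classical inequalities~\cite[Appendix~A]{Bugeaud}.
Liouville's states that distinct algebraic numbers $\alpha,\beta$ of degree
at most $D$ satisfy
\begin{equation}\label{eq:liouville}
  |\alpha-\beta|\gg_D\bigl(H(\alpha)H(\beta)\bigr)^{-D}.
\end{equation}
Gelfond's implies that a root $\alpha$ of a nonzero $W\in\Z[X]$ of degree at
most $D$ satisfies
\begin{equation}\label{eq:gelfond}
  H(\alpha)\ll_D H(W).
\end{equation}
By~\eqref{eq:liouville}, an $A$-Liouville number is transcendental. Hence
\emph{$\xi$ is a $U$-number of type at most $n$ if and only if it is
$A$-Liouville for some set $A$ of numbers of degree at most $n$.}

Call an algebraic map $f$ \emph{regular} on a bounded interval $I$ if it is
defined on $\overline I$ and $f'$ has no zero there. Then $f:I\to f(I)$ is
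bi-Lipschitz, and its inverse is an algebraic map regular on $f(I)$. If $f$
has bidegree $(a,b)$, then $f^{-1}$ has bidegree $(b,a)$.

\begin{lemma}\label{lem:transfer}
Let $f$ be regular on $I$, of bidegree $(a,b)$, and let $A\subset I$ be a
set of algebraic numbers of bounded degree.
\begin{enumerate}
\item[(i)] For $\alpha\in A$, the number $f(\alpha)$ is algebraic, with
$\deg f(\alpha)\leq b\deg\alpha$ and $H(f(\alpha))\ll H(\alpha)^a$.
\item[(ii)] If $\xi\in I$ is $A$-Liouville, then $f(\xi)$ is
$f(A)$-Liouville.
\item[(iii)] If $A$ is polynomially dense in $I$, then so is $f(A)$ in
$f(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=a_0\prod_i(X-\alpha_i)$ be the primitive minimal polynomial of
$\alpha$. Then $f(\alpha)$ is a root of
\[
  W(Y)=\Res_X(M,F)=a_0^a\prod_iF(\alpha_i,Y)\in\Z[Y].
\]
As $F$ is irreducible and involves $Y$, it is not divisible by $M$, so
$W\neq0$. We have $\deg W\leq b\deg\alpha$, and $H(W)\ll H(\alpha)^a$
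because the resultant has degree $a$ in the coefficients of $M$. Now (i)
follows from~\eqref{eq:gelfond}.

If $0<|\xi-\alpha|\leq H(\alpha)^{-a(w+1)}$, then
$0<|f(\xi)-f(\alpha)|\ll_w H(f(\alpha))^{-w-1}$ by (i), and this gives (ii).
A subinterval of $f(I)$ of small length $\varepsilon$ has a preimage of
length $\asymp\varepsilon$. It therefore contains a point of $f(A)$ of
height $O(\varepsilon^{-aC})$, and this gives (iii).
\end{proof}

The classical restriction on the types follows at once;
compare~\cite[Proposition~2.1]{Marques}.

\begin{proposition}\label{prop:bounds}
Let $f$ be an algebraic map of bidegree $(a,b)$ on $J$, and let
$\xi\in J\cap\U_m$. Then $f(\xi)$ is a $U$-number, and its type $r$
satisfies $r\leq bm$ and $m\leq ar$.
\end{proposition}

\begin{proof}
If $f'(\xi)=0$, then $(\xi,f(\xi))$ is a common zero of the coprime
polynomials $F$ and $\partial F/\partial X$, which is impossible for
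transcendental $\xi$. So $f$ is regular on an interval around $\xi$. By
Lemma~\ref{lem:transfer}(i) and (ii), $f(\xi)$ is a $U$-number of type
$r\leq bm$. The same argument for $f^{-1}$ gives $m\leq ar$.
\end{proof}

\subsection{Local Hilbert specialization}

The next lemma replaces~\cite[Lemma~2.2]{Marques}. Its proof adapts
D\"orge's divided-difference proof of Hilbert's irreducibility
theorem~\cite{Dorge}; see also~\cite[Chap.~9]{Lang}. Instead of large
integers we use fractions with one large denominator in a fixed interval,
as is done when counting lattice points on a dilated arc~\cite{BP}.

\begin{lemma}\label{lem:hilbert}
Let $\varphi(t)$ be an algebraic map of degree $n$ over $\Q(t)$. The
rationals $t$ for which $\deg\varphi(t)=n$ are polynomially dense in some
subinterval $V$ of its domain.
\end{lemma}

\begin{proof}
Let $G\in\Z[T,Y]$ be the irreducible equation of $\varphi$, let
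$k=\deg_TG$, and let $g(T)$ be the coefficient of $Y^n$. On a small
interval $V$ free of zeros of $g$ and of the discriminant of $G$ in $Y$, we
have
\[
  G(t,Y)=g(t)\prod_{i=1}^n\bigl(Y-\varphi_i(t)\bigr)
\]
with analytic functions $\varphi_i:V\to\mathbb C$. Let $S$ range over the
nonempty proper subsets of $\{1,\ldots,n\}$. Since $G$ is irreducible over
$\Q(T)$, the polynomial
\[
  G_S(t,Y)=g(t)\prod_{i\in S}\bigl(Y-\varphi_i(t)\bigr)
\]
in $Y$ has a coefficient $\psi_S$ which, as a function of $t$, does not
belong to $\Q[t]$. Shrinking $V$ once for each $S$, we may assume that
either $\psi_S$ is a polynomial of degree at most $k$, or one of the
functions $u\in\{\operatorname{Re}\psi_S,\operatorname{Im}\psi_S\}$ has
$u^{(k+1)}$ bounded and nowhere zero on $V$.

Let $p/q\in V$ be a fraction with $q>0$, not necessarily reduced, such that
$G(p/q,Y)$ is reducible over $\Q$. By Gauss's lemma,
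$q^kG(p/q,Y)=W_1W_2$ with nonconstant $W_1,W_2\in\Z[Y]$. If $S$ indexes the
roots of $W_1$, then $q^kG_S(p/q,Y)$ is $W_1$ times the leading coefficient
of $W_2$. Thus
\begin{equation}\label{eq:integral}
  q^k\psi_S(p/q)\in\Z.
\end{equation}

Put $L=2^n(k+1)$. We claim that, for all large $q$ and each $S$, at most
$k+1$ of any $L$ consecutive fractions $p/q\in V$
satisfy~\eqref{eq:integral}. Suppose that $k+2$ of them do, say
$t_i=p_i/q$ for $0\leq i\leq k+1$. If $\psi_S$ is a polynomial of degree at
most $k$, interpolation at these points gives $\psi_S\in\Q[t]$, a
contradiction. Otherwise take $u$ as above. The mean value theorem for
divided differences gives $\zeta\in V$ with
\[
  \frac{u^{(k+1)}(\zeta)}{(k+1)!}
  =\sum_i\frac{u(t_i)}{\prod_{j\neq i}(t_i-t_j)}
  =q\sum_i\frac{q^ku(t_i)}{\prod_{j\neq i}(p_i-p_j)}
  \in\frac{q}{(L!)^{k+1}}\,\Z,
\]
since $q^ku(t_i)\in\Z$ and each $p_i-p_j$ divides $L!$. The left side is
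nonzero and bounded independently of $q$. This is impossible for large $q$,
and the claim follows.

There are fewer than $2^n$ sets $S$. So, for large $q$, any $L$ consecutive
fractions $p/q\in V$ include one for which $G(p/q,Y)$ is irreducible, and
then $\deg\varphi(p/q)=n$. A subinterval of $V$ of small length
$\varepsilon$ contains $L$ consecutive fractions with denominator
$q=\lceil(L+1)/\varepsilon\rceil$, and their heights are
$O(1/\varepsilon)$.
\end{proof}

\subsection{An alternating Liouville series}

The second half of the following proof is the classical gap argument, used
by LeVeque~\cite{LeVeque} and formulated in general in~\cite{BMM}.

\begin{lemma}\label{lem:series}
Let $A,B,Z$ be sets of real algebraic numbers of bounded degree. Suppose
that $A$ and $B$ are polynomially dense in $I$ and that neither meets $Z$.
Then some $\xi\in I$ is $A$-Liouville and $B$-Liouville, but not
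$Z$-Liouville.
\end{lemma}

\begin{proof}
Put $q_k=2^{k!}$, so that $q_{k+1}=q_k^{k+1}$ and
$\sum_{j>k}1/q_j\leq2/q_{k+1}$. Fix $x_0\in I$ and a density exponent $C$
valid for both $A$ and $B$. Take $k_0$ large and set $\gamma_{k_0}=x_0$. For
$k>k_0$, choose $\gamma_k$, in $A$ for odd $k$ and in $B$ for even $k$, with
\[
  \gamma_{k-1}<\gamma_k<\gamma_{k-1}+1/q_k,\qquad H(\gamma_k)\leq q_k^C.
\]
This is possible because all the intervals involved lie in
$[x_0,x_0+2/q_{k_0+1}]\subset I$. The $\gamma_k$ increase to a limit
$\xi\in I$, and
\[
  0<\xi-\gamma_k\leq2/q_{k+1}\leq q_k^{-k}\leq H(\gamma_k)^{-k/C}
  \qquad(k>k_0).
\]
Hence $\xi$ is both $A$-Liouville and $B$-Liouville.

For $k>k_0$ we have $\gamma_k\notin Z$. By~\eqref{eq:liouville}, there is
therefore $N\geq1$ such that
\[
  |z-\gamma_k|\geq\bigl(H(z)q_k\bigr)^{-N}\qquad(z\in Z,\ k>k_0).
\]
Let $z\in Z$ have large height $H$, and define $k$ by
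$q_k\leq H^{2N}<q_{k+1}$. Then $k$ is large too, so
$(Hq_k)^N\leq q_{k+1}^{1/2+N/(k+1)}\leq q_{k+1}/4$. It follows that
\[
  |\xi-z|\geq(Hq_k)^{-N}-\frac2{q_{k+1}}
  \geq\frac12(Hq_k)^{-N}\geq\frac12H^{-N(2N+1)}.
\]
Thus $\xi$ is not $Z$-Liouville.
\end{proof}

\section{Points of full degree under algebraic maps}

We now find many points at which the degree bound of
Lemma~\ref{lem:transfer}(i) is attained. The substitution $x=c+t^{1/n}$
reduces this to the case of rational points, which is
Lemma~\ref{lem:hilbert}. The use of $n$th roots to reach degree $n$ goes
back to LeVeque's construction of $U_n$-numbers~\cite{LeVeque}, and the
shift $c$ is chosen as in the proof of the primitive element theorem.

\begin{proposition}\label{prop:full}
Let $f$ be regular on $I$, of bidegree $(a,b)$, and let $n\geq1$. The set
\[
  \{\alpha\in I:\deg\alpha=n,\ \deg f(\alpha)=bn\}
\]
is polynomially dense in some subinterval of $I$.
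\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_a$ be the conjugates of $x$ over the field $\Q(f)$. The
polynomials $(x_i-X)^n$ have different roots and so are pairwise distinct.
Hence the elements $(x_i-c)^n$ are pairwise distinct for all but finitely
many integers $c$. Fix such an integer with $c<\inf I$, and put
$t=(x-c)^n$. This element of $\Q(x,f)$ has $a$ distinct conjugates over
$\Q(f)$. Therefore $\Q(t,f)=\Q(x,f)$, and
\begin{equation}\label{eq:tower}
  [\Q(t,f):\Q(t)]=[\Q(x,f):\Q(x)]\,[\Q(x):\Q(t)]=bn.
\end{equation}

The map $x\mapsto(x-c)^n$ is regular on $I$, with inverse
$v(t)=c+t^{1/n}$. By~\eqref{eq:tower}, the algebraic map $\varphi=f\circ v$
has degree $bn$ over $\Q(t)$. Lemma~\ref{lem:hilbert} gives an interval $V$
with $v(V)\subseteq I$ in which
\[
  E=\{s\in V\cap\Q:\deg f(v(s))=bn\}
\]
is polynomially dense. By Lemma~\ref{lem:transfer}(iii), $v(E)$ is
polynomially dense in $v(V)$. Each $\alpha=c+s^{1/n}\in v(E)$ has degree at
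most $n$, and the degree is exactly $n$ because
$bn=\deg f(\alpha)\leq b\deg\alpha$.
\end{proof}

\section{Proof of Theorems~\ref{thm:rational} and~\ref{thm:algebraic}}

\subsection{The types of the limit and of its image}

We begin with Theorem~\ref{thm:algebraic}. In view of
Proposition~\ref{prop:bounds}, it remains to realize a given integer $r$
with $m\leq ar$ and $r\leq bm$.

Take an interval $I\subset J$ on which $f$ is regular. Apply
Proposition~\ref{prop:full} to $f$ with $n=m$, and replace $I$ by the
resulting subinterval. Then apply it to $f^{-1}$ on $f(I)$ with $n=r$, carry
the result back by Lemma~\ref{lem:transfer}(iii), and shrink $I$ once more.
Now both of the sets
\begin{align*}
  A&=\{\alpha\in I:\deg\alpha=m,\ \deg f(\alpha)=bm\},\\
  B&=\{\beta\in I:\deg\beta=ar,\ \deg f(\beta)=r\}
\end{align*}
are polynomially dense in $I$. Put
\[
  Z=\{z\in I\cap\overline{\Q}:\deg z<m\ \text{ or }\ \deg f(z)<r\}.
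\]
This set has bounded degree, by Lemma~\ref{lem:transfer}(i) for $f^{-1}$.
It meets neither $A$ nor $B$, since $bm\geq r$ and $ar\geq m$. Let
$\xi\in I$ be the number given by Lemma~\ref{lem:series}.

As $\xi$ is $A$-Liouville, it is a $U$-number of type at most $m$. By
Lemma~\ref{lem:transfer}(ii), $f(\xi)$ is $f(B)$-Liouville, so it is a
$U$-number of type at most $r$. If $\type(\xi)<m$, then $\xi$ is
$Z$-Liouville. The same is true if $\type(f(\xi))<r$, by
Lemma~\ref{lem:transfer}(ii) for $f^{-1}$. Both cases are excluded by the
choice of $\xi$. Hence $\xi\in\U_m$ and $f(\xi)\in\U_r$, which proves
Theorem~\ref{thm:algebraic}.\qed

\subsection{Rational functions}

The poles of $R$ are algebraic, and $R$ is an algebraic map on each of the
intervals into which they divide $J$. To deduce Theorem~\ref{thm:rational},
we need only compute the bidegree $(a,b)$ of $R$; the computation is
essentially the case $r=1$ of~\cite[Lemma~3.3]{Marques}. Write $K=K_R$. The
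$e$ embeddings $\sigma:K\to\overline{\Q}$ send $R$ to fractions
$P^\sigma/Q^\sigma$ which are again reduced and have monic denominators.
These fractions are distinct, since the coefficients of $P$ and $Q$ generate
$K$. Thus $R\in K(x)$ has $e$ conjugates over $\Q(x)$, so $b=e$ and
$\Q(x,R)=K(x)$. Consequently
\[
  a=[K(x):\Q(R)]=[K(x):K(R)]\,[K(R):\Q(R)]=de.
\]
Theorem~\ref{thm:rational} follows.\qed

\begin{proof}[Proof of Corollary~\ref{cor:preservers}]
By Theorem~\ref{thm:algebraic}, the inclusion holds if and only if
$\lceil m/a\rceil=m=bm$, that is, $b=1$ and either $m=1$ or $a=1$. The
condition $b=1$ means that $f\in\Q(x)$, and in that case $a=\deg f$.
\end{proof}

\end{document}
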